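# DETERMINANT EXPRESSIONS FOR ALGEBRAIC FUNCTIONS OVER ARBITRARY RINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove formulae of Frobenius–Stickelberger type and of Kiepert type for pointed integral curves, singular or not, over any Noetherian ring. The derivatives of theta that occur have the least possible order, and the constant in the first formula is 1. We then ask when theta can be replaced by a power series. With factorial denominators this is always possible. In characteristic $p$ it is possible exactly when the normalization of the curve is ordinary.

*Mathematics subject classification:* 14H42, 14K25, 11G30, 14L05.

## Introduction

Let $\varphi_1,\varphi_2,\ldots$ be the elliptic functions $1,\wp,\frac12\wp',\wp^2,\ldots$, arranged by the order of their pole. Frobenius and Stickelberger [FS] found that

$$\frac{\sigma(u_1+\cdots+u_n)\prod_{i<j}\sigma(u_i-u_j)}{\sigma(u_1)^n\cdots\sigma(u_n)^n}=\pm\det\big(\varphi_j(u_i)\big).\tag{0.1}$$

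When the $u_i$ come together, this becomes the formula of Kiepert [K],

$$1!\,2!\cdots(n-1)!\,\frac{\sigma(nu)}{\sigma(u)^{n^2}}=\pm\det\big(\varphi_j^{(i-1)}(u)\big).\tag{0.2}$$

Ônishi [O1, Theorems 7.2 and 8.3] extended both formulae to the smooth complex curves $y^2=x^{2g+1}+\cdots$. There $\sigma$ vanishes at most of the arguments in (0.1), and he replaced it by certain derivatives $\sigma_{\natural^n},\sigma_\flat,\sigma_\sharp$.

Nakayashiki and Yori [NY], following [N1] and [MP], extended the result to $(n,s)$-curves. Ayano and Nakayashiki [AN] reached telescopic curves. Nakayashiki [N2] studied the derivatives on an arbitrary Riemann surface, and Hesketh [H] recently allowed one unrestricted argument for $(n,s)$-curves. All of this concerns smooth curves over $\mathbf C$. The formulae of [NY] and [AN] use high powers of one derivation, and their constants can vanish modulo a prime (Remark 4.3). On the other hand, Cantor's hyperelliptic division polynomials [Ca] make sense over finite fields. This suggests that the formulae should not depend on the base.

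We show that they do not. Let $X$ be a curve of arithmetic genus $g\ge1$ over a Noetherian ring $R$, with geometrically integral fibres and a smooth section $\infty$. Let $\varphi_1=1,\varphi_2,\ldots$ be a basis of the functions regular outside $\infty$, monic at $\infty$ and of pole orders $m_1<m_2<\cdots$. Over a field such a basis always exists. Let $w_1<\cdots<w_g$ be the gaps. Each gap $w$ gives an invariant vector field $D_w$ on the Jacobian. Let $\theta$ be the canonical section of the theta bundle, and put

$$\theta_{n,l}=\pm\prod_i D_{w_{g+1-l-i}-m_{n+i}}\,\theta .$$

The product runs over those $i\geq1$ for which the index is defined and positive. The sign is fixed in 4.1. For smooth points $P_i\neq\infty$ with images $u_i$ in the Jacobian, we prove (Theorem 5.2)

$$\frac{\theta_{n,0}(u_1+\cdots+u_n)\prod_{i<j}\theta_{1,1}(u_j-u_i)}{\prod_{k=1}^n\theta_{1,0}(u_k)^{k}\,\theta_{0,1}(-u_k)^{n-k}}=\det\big(\varphi_j(P_i)\big)_{1\le i,j\le n}.\tag{0.3}$$

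There is no condition on $n$, the characteristic, the gap sequence or the singularities. Theorem 6.1 is the corresponding form of (0.2), in which Hasse derivatives absorb the factorials.

The factors in (0.3) are sections of line bundles, while those in (0.1) are values of one function. The strongest statement one could ask for is that (0.3) always holds for a power series $\sigma$ on the formal group of the Jacobian. This is false, and we determine where it holds.

- If $R$ has no $\mathbf Z$-torsion, then (0.3) holds for a series $\sigma=\sum a_\alpha u^\alpha/\alpha!$ with $a_\alpha\in R$ (Theorem 7.3).
- Over an algebraically closed field of characteristic $p$, such a power series exists **if and only if the normalization of $X$ is ordinary**. For smooth curves the same criterion holds over every complete local ring with that residue field, for example its ring of Witt vectors (Theorem 8.1).

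Integrality of the first kind was proved for $(n,s)$-curves by Ônishi [O2] and for telescopic curves by Ayano [A], also by means of tau functions. The existence half of the second statement rests on the known construction of $p$-adic theta functions on ordinary abelian varieties [Cr], [Br], [No]; see [MT] for genus one and [Bl] for genus two. What we add there is the determinant formula, the singular case, and the fact that the formula, although it involves only points of the curve, forces ordinarity.

The idea of the proof is as follows. Near the origin, $\theta$ is a sum of Schur functions. This is Sato's expansion (see [SW], and [An] for its $p$-adic use), and we differentiate it as in [NY]. The indices of $\theta_{n,0}$ are those of [MP] and [NY]. We read them as diagonal hook lengths, which also gives $\theta_{0,1}$ and $\theta_{1,1}$ with coefficient $\pm1$. We then compare divisors in the last variable, as in [O1]. That variable is allowed to run through the singular points, so that functions without poles are still constant.

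## Convention

We use Macdonald's notation [M] for symmetric functions. Formulae are cited as (1.1) and statements as 1.1. An identity of fractions means the identity obtained by clearing denominators. Tensor signs between line bundles are often omitted.

## Contents

1. Schur functions and their derivatives
2. The curve and its theta section
3. The tau function
4. Special derivatives of the theta section
5. The Frobenius–Stickelberger type formula
6. The Kiepert type formula
7. Sigma series with factorial denominators
8. Sigma series without denominators

## 1. Schur Functions and Their Derivatives

For a series $\gamma=1+\sum_{k\ge1}h_kz^{-k}$ and a partition $\mu$, put $s_\mu(\gamma)=\det(h_{\mu_i-i+j})$. If $\varepsilon^2=0$, multiplication of $\gamma$ by $1+\varepsilon z^{-i}$ changes $h_k$ into $h_k+\varepsilon h_{k-i}$. So it changes a symmetric function $f$ into $f+\varepsilon p_i^\perp f$ [M, I.5, Ex. 3].

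By the Murnaghan–Nakayama rule, $p_i^\perp s_\mu$ is the sum of $(-1)^{\rm height}s_\kappa$ over all border strips $\mu/\kappa$ of size $i$. For a sequence $I$ we write $p_I^\perp=\prod_{i\in I}p_i^\perp$, and $|I|$ for the sum of its terms.

For $n\ge0$ and $l\in\{0,1\}$ let

$$\gamma_{n,l}=(1-\zeta/z)^l\prod_{i=1}^n(1-z_i/z)^{-1}.$$

Then $s_\mu(\gamma_{n,l})=0$ unless $\mu_{n+1}\le l$, and

$$s_\mu(\gamma_{n,0})=\frac{\det(z_i^{\mu_j+n-j})}{\prod_{i<j}(z_i-z_j)},\qquad s_{(1^b)}(\gamma_{0,1})=(-\zeta)^b,$$
$$s_{(a,1^{b-1})}(\gamma_{1,1})=z_1^{a-1}(-\zeta)^{b-1}(z_1-\zeta).\tag{1.1}$$

See [M, I.3, including Ex. 23].

Fix $(n,l)$. Let $\mu^*$ be the diagram left after deleting the first $n$ rows and the first $l$ columns of $\mu$. Let $\mu^\circ$ be the partition formed by the deleted boxes.

**Lemma 1.1.** *Let $\mu\supset\lambda$ be partitions. Let $I_0$ be the sequence of diagonal hook lengths of $\lambda^*$, and let $b$ be the number of boxes of $\lambda^*$ below its diagonal.*

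(1) *If $I$ has fewer terms than $I_0$, or if $|I|<|I_0|$, then $(p_I^\perp s_\mu)(\gamma_{n,l})=0$.*

(2) *The value $(-1)^b(p_{I_0}^\perp s_\mu)(\gamma_{n,l})$ is $s_{\mu^\circ}(\gamma_{n,l})$ if $\mu^*=\lambda^*$, and is $0$ otherwise.*

*Proof.* A term survives at $\gamma_{n,l}$ only if the strips removed cover $\mu^*$, which contains $\lambda^*$. Now $\lambda^*$ has $|I_0|$ boxes, and it has one diagonal box for each term of $I_0$. A border strip meets a diagonal at most once. This proves (1) and the second case of (2).

If $\mu^*=\lambda^*$, the strips must fill $\lambda^*$ exactly. Remove them in decreasing order of size. The only strip in $\lambda^*$ whose size is the first hook length is the whole rim. Its height is the first leg length, and its removal leaves the diagram formed by the other diagonal hooks. By induction there is exactly one term, with sign $(-1)^b$. ∎

## 2. The Curve and Its Theta Section

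Let $R$ be a Noetherian ring. Let $X$ be proper and flat over $R$, with geometrically integral fibres of arithmetic genus $g\ge1$. Let $X^\circ$ be the smooth locus, $\infty\in X^\circ(R)$ a section, and $z$ a formal parameter along $\infty$. We suppose given an $R$-basis of $A=\Gamma(X\setminus\infty,\mathcal O)$ of the form

$$\varphi_1=1,\qquad\varphi_j=\sum_a\Phi_{a,j}z^{-a}=z^{-m_j}(1+O(z)),\qquad 0=m_1<m_2<\cdots.$$

An example is $y^2+h(x)y=f(x)$ over any $R$, with $f$ monic of degree $2g+1$, $\deg h\le g$ and $z=x^g/y$. Its basis consists of the $x^i$ and the $x^iy$.

A unitriangular change of basis does not affect (0.3). So we may assume that $\Phi_{m_i,j}=\delta_{ij}$.

We have $H^1(X,\mathcal O)=R((z))/(A+R[[z]])$. Hence the semigroup $\{m_j\}$ has $g$ gaps $w_1<\cdots<w_g\le2g-1$, and the $z^{-w}$, for $w$ a gap, form a basis of $H^1(X,\mathcal O)$. Put

$$\lambda_j=g-1+j-m_j,$$

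the number of gaps above $m_j$. This is a partition with $\lambda_1=g$ and of length $L=w_g+1-g$. Its box $(a,b)$ has hook length $w_{g+1-b}-m_a$, which is a gap because $\{m_j\}$ is a semigroup.

For a gap $w$ put

$$\omega_w=\Big(z^{w-1}-\sum_j\Phi_{w,j}z^{m_j-1}\Big)dz .$$

Then $\operatorname{Res}(f\omega_w)=0$ for all $f\in A$. By duality the $\omega_w$ are the expansions of a basis of the regular differentials. We write $\omega$ for $\omega_{w_g}$. Since $m_{L+r}=w_g+r$ for $r\ge1$,

$$\omega=z^{w_g-1}\eta(z)\,dz,\qquad\eta(z)=1-\sum_{r\ge1}\Phi_{w_g,L+r}z^r.\tag{2.1}$$

Let $S$ be an $R$-scheme, and let $\mathcal F$ be an $S$-flat coherent sheaf on $X_S$ of Euler characteristic $0$ on the fibres. Locally on $S$, its cohomology is computed by a map $K^0\to K^1$ of free modules of equal rank. The determinant of this map is a section $\theta(\mathcal F)$ of the line bundle

$$T(\mathcal F)=\det K^1\otimes(\det K^0)^{-1}.$$

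This pair is independent of choices and commutes with base change [KM]. It is unchanged when $\mathcal F$ is twisted by a line bundle from $S$.

Let $J=\operatorname{Pic}^0_{X/R}$, and let $\iota(P)=\mathcal O(P-\infty)$ for $P\in X^\circ$. For $u\in J(S)$, define $T(u)$ and $\theta(u)$ by taking $\mathcal F=u^{-1}((g-1)\infty)$. For **any** $P\in X(S)$, with ideal sheaf $\mathcal I_P$, define $T(u+\iota P)$ and $\theta(u+\iota P)$ by taking $\mathcal F=u^{-1}(g\infty)\otimes\mathcal I_P$. The two definitions agree when $P$ is smooth.

**Lemma 2.1.** *As $P$ varies in $X_S$, the line bundle $T(u+\iota P)$ is isomorphic to $u^{-1}(g\infty)$ up to a line bundle from $S$.*

*Proof.* Put $M=u^{-1}(g\infty)$, and take determinants of cohomology in $0\to M\otimes\mathcal I_P\to M\to M|_P\to0$. ∎

The next lemma lets us pass from expansions to global identities.

**Lemma 2.2.** *Let $Y$ be flat and of finite type over a Noetherian ring, with geometrically integral fibres. A section of a vector bundle on $Y$ is zero if it vanishes on an open set meeting every fibre. It is also zero if it vanishes on the completion of $Y$ along a section.*

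*Proof.* By flatness, every associated point of $Y$ is the generic point of a fibre. This gives the first assertion. The second follows from the first and Krull's intersection theorem. ∎

## 3. The Tau Function

For an $R$-algebra $S$, let $\Gamma(S)$ be the group of polynomials $\gamma=1+\sum h_kz^{-k}$ with nilpotent coefficients $h_k\in S$. Such a $\gamma$ is the local equation of a Cartier divisor supported on $\infty$. Put $u(\gamma)=\mathcal O(-\operatorname{div}\gamma)$. This defines a homomorphism $\Gamma\to J$.

If $P_i$ and $Q$ are formal points with parameters $z_i$ and $\zeta$, then

$$u(\gamma_{n,l})=\iota P_1+\cdots+\iota P_n-l\,\iota Q.$$

Here, and in similar places below, we work modulo arbitrary powers of the ideal $(z_1,\ldots,z_n,\zeta)$.

Write $S((z))=V\oplus z^{1-g}S[[z]]$ with $V=z^{-g}S[z^{-1}]$, and let $\pi$ be the projection to $V$. For a Laurent series $f$, let $\bar f$ be the operator $\pi f$ on $V$. Let $\varphi:V\to A\otimes S$ be the isomorphism sending $z^{-(g-1+j)}$ to $\varphi_j$.

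Call an operator *small* if its image lies in a finitely generated submodule of $V$. Small endomorphisms $E$ of $V$ form an ideal, and $\operatorname{tr}E$ and $\det(1+E)$ have their usual properties. The operator $\pi f(1-\pi)$ is small. So is $\pi\varphi-1$, by our normalization of the $\varphi_j$. Therefore

$$W(\gamma)=\bar\gamma^{-1}\pi\gamma\varphi=\pi\varphi+\bar\gamma^{-1}\pi\gamma(1-\pi)\varphi$$

differs from $1$ by a small operator. We put $\tau(\gamma)=\det W(\gamma)$.

**Proposition 3.1.** *There is a generator $e(\gamma)$ of $T(u(\gamma))$, functorial in $S$, such that $\theta(u(\gamma))=\tau(\gamma)e(\gamma)$. Moreover*

$$\tau(\gamma)=\sum_{\mu\supset\lambda}\xi_\mu s_\mu(\gamma),\qquad\xi_\mu=\det\big(\Phi_{g-1+i-\mu_i,\,j}\big)_{1\le i,j\le d},\qquad\xi_\lambda=1,$$

*where $d$ is any integer at least $g$ and at least the length of $\mu$.*

*Proof.* The cohomology of $\mathcal O(\operatorname{div}\gamma+(g-1)\infty)$ is computed by $\pi\gamma:A\otimes S\to V$, hence by $W(\gamma):V\to V$. For large $d$, the span of the first $d$ basis vectors gives a subcomplex, and $W(\gamma)$ is the identity on the quotient. This gives the first assertion.

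The matrix of $\bar\gamma$ is lower unitriangular. So $\tau(\gamma)$ is the leading $d\times d$ minor of $\pi\gamma\varphi$, whose entries are $\sum_ah_{g-1+i-a}\Phi_{a,j}$. Expand it by the Cauchy–Binet formula, and write the chosen indices $a_1<\cdots<a_d$ as $a_i=g-1+i-\mu_i$. We obtain $\sum\xi_\mu s_\mu(\gamma)$.

If $a_i>m_i$ for some $i$, then rows $i,\ldots,d$ of the matrix defining $\xi_\mu$ vanish in columns $1,\ldots,i$. Thus $\xi_\mu=0$ unless $\mu\supset\lambda$. For $\mu=\lambda$ the matrix is the identity. ∎

## 4. Special Derivatives of the Theta Section

Let $D_w$ be the invariant vector field on $J$ given by the tangent vector $u(1+\varepsilon z^{-w})$. The $D_w$, for $w$ a gap, form a basis of the invariant vector fields.

For a sequence of gaps $I=(i_1,\ldots,i_r)$, put

$$\gamma_I=\prod_a(1+\varepsilon_az^{-i_a}),\qquad\varepsilon_a^2=0,\qquad\varepsilon_I=\varepsilon_1\cdots\varepsilon_r.$$

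In a local trivialization of $T$, the coefficients of $\theta(u+u(\gamma_I))$ are the derivatives $D_{I'}\theta(u)$ for the subsequences $I'$ of $I$.

Suppose that $\theta(u+u(\gamma_I))$ is divisible by $\varepsilon_I$. Then the quotient is a section of $T(u)$ which depends on no trivialization, and we denote it by $D_I\theta(u)$. This definition also applies at $u+\iota P$ when $P$ is singular.

**Definition 4.1.** Let $(n,l)$ be $(n,0)$, $(0,1)$ or $(1,1)$. Let $I(n,l)$ be the sequence of diagonal hook lengths of $\lambda^*$, that is, of the positive numbers $w_{g+1-l-i}-m_{n+i}$. With $b$ as in 1.1, put

$$\theta_{n,l}=(-1)^bD_{I(n,l)}\theta.$$

Thus $\theta_{n,0}=\theta$ for $n\ge L$. Some other values are given in the following table.

| semigroup | $\lambda$ | $\theta_{1,0}$ | $\theta_{0,1}$ | $\theta_{1,1}$ | $\theta_{2,0}$ |
|---|---|---|---|---|---|
| $\langle2,7\rangle$ | $(3,2,1)$ | $-D_3\theta$ | $-D_3\theta$ | $D_1\theta$ | $D_1\theta$ |
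| $\langle2,11\rangle$ | $(5,4,3,2,1)$ | $D_7D_3\theta$ | $D_7D_3\theta$ | $D_5D_1\theta$ | $D_5D_1\theta$ |
| $\langle3,4\rangle$ | $(3,1,1)$ | $-D_2\theta$ | $D_2\theta$ | $\theta$ | $D_1\theta$ |
| $\langle3,5,7\rangle$ | $(3,1)$ | $D_1\theta$ | $D_2\theta$ | $\theta$ | $\theta$ |

**Proposition 4.2.** *Let $u=\iota P_1+\cdots+\iota P_n-l\,\iota Q$, where $P_n$ varies in $X$ and the other points vary in $X^\circ$.*

(1) *If $I$ has fewer terms than $I(n,l)$, or if $|I|<|I(n,l)|$, then $D_I\theta(u)=0$. In particular $\theta_{n,l}(u)$ is a well-defined section of $T(u)$.*

(2) *Near $(\infty,\ldots,\infty)$ we have $\theta_{n,l}(u)=\tau_{n,l}\,e(\gamma_{n,l})$, where $\tau_{0,0}=1$ and*

$$\tau_{n,0}=\frac{\det\big(z_i^{g-1+n}\varphi_j(z_i)\big)}{\prod_{i<j}(z_i-z_j)},\qquad\tau_{0,1}=(-\zeta)^L\eta(\zeta),$$
$$\tau_{1,1}=z_1^{g-1}(-\zeta)^{L-1}\eta(\zeta)\,(z_1-\zeta).$$

*Proof.* By 3.1, the coefficient of $\varepsilon_{I'}$ in $\tau(\gamma_{n,l}\gamma_I)$ is $\sum_{\mu\supset\lambda}\xi_\mu(p_{I'}^\perp s_\mu)(\gamma_{n,l})$. So 1.1(1) proves (1) in the completion at $(\infty,\ldots,\infty)$. Lemma 2.2, applied over $R[\varepsilon]$ and over $R[\varepsilon]/(\varepsilon_I)$, proves it everywhere. By 1.1(2),

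$$\tau_{n,l}=\sum_{\mu\supset\lambda,\ \mu^*=\lambda^*}\xi_\mu\,s_{\mu^\circ}(\gamma_{n,l}).$$

*The case $(n,0)$.* Here $\mu_i=\lambda_i$ for $i>n$. Hence $\xi_\mu=\det(\Phi_{a_i,j})_{i,j\le n}$ with $a_i=g-1+i-\mu_i$, and the sum runs over all $a_1<\cdots<a_n\le m_n$. The first formula in (1.1) and the Cauchy–Binet formula give the result.

*The case $(0,1)$.* Here $\mu=(\lambda_1,\ldots,\lambda_L,1^r)$ with $r\ge0$. For $r\ge1$, the minor $\xi_\mu$ reduces to the block with row indices $a=w_g,\ldots,w_g+r-1$ and column indices $L+1,\ldots,L+r$. The last $r-1$ rows of this block are the first $r-1$ unit vectors. So

$$\xi_\mu=(-1)^{r-1}\Phi_{w_g,L+r}.$$

Now use (1.1) and (2.1).

*The case $(1,1)$.* Here $\mu=(\mu_1,\lambda_2,\ldots,\lambda_L,1^r)$. Since $\varphi_1=1$ and $a_i>0$ for $i\geq2$, the first column of the minor vanishes unless $a_1=0$, that is, $\mu_1=g$. The minors are then those of the previous case, and (1.1) gives the result. ∎

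In particular $\theta_{0,0}(0)=e(1)$ generates $T(0)$. **From now on we use this generator to identify $T(0)$ with $R$.**

**Remark 4.3.** By (2), $\theta_{n,l}(u)$ is non-zero on every fibre. So by (1) its order as a derivative is the least possible. Also by (1), it is unchanged if each $D_w$ is altered by a combination of the $D_{w'}$ with $w'<w$.

The same argument shows that $D_1^{|\lambda^*|}\theta(u)$, the derivative used in [NY] and [AN], is $\theta_{n,l}(u)$ times the number of standard tableaux of shape $\lambda^*$. For $\langle2,7\rangle$, for instance, $D_1^3\theta=2\theta_{1,0}$ on the curve. This vanishes in characteristic $2$.

**Corollary 4.4.** *Let $u_i=\iota P_i$ and $s=u_1+\cdots+u_{n-1}$, with $P_i\in X^\circ$. Let $v=\iota P$, where $P$ is the formal point with parameter $z$. Then*

$$\begin{aligned}\theta_{n,0}(s+v)&=\theta_{n-1,0}(s)\,z^{\lambda_n}+O(z^{\lambda_n+1}),\\ \theta_{1,1}(v-u_i)&=\theta_{0,1}(-u_i)\,z^{g-1}+O(z^g),\\ \theta_{1,0}(v)&=z^g+O(z^{g+1}).\end{aligned}$$

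*Proof.* When the $P_i$ are formal points, read off the lowest power of $z$ in 4.2(2). Then apply 2.2 to the successive coefficients. ∎

## 5. The Frobenius–Stickelberger Type Formula

We first explain why the left side of (0.3) is a function. Keep the notation of 4.4, but let $P=P_n$ vary in all of $X$. On $(X^\circ)^{n-1}\times X$ put

$$\mathcal L_n=T(s+v)\,T(s)^{-1}\,T(v)^{-n}\prod_{i<n}T(v-u_i)\,T(-u_i)^{-1}.$$

On the locus $P=\infty$ the factors cancel, apart from $T(0)^{-n}$, which we have trivialized.

**Lemma 5.1.** *This trivialization extends uniquely to a trivialization of $\mathcal L_n$.*

*Proof.* By 2.1, and up to a line bundle from $(X^\circ)^{n-1}$, the bundle $\mathcal L_n$ is

$$s^{-1}(g\infty)\otimes\mathcal O(-ng\infty)\otimes\bigotimes_{i<n}u_i(g\infty).$$

So $\mathcal L_n$ is a pull-back from $(X^\circ)^{n-1}$, and hence the pull-back of its restriction to $P=\infty$. The extension is unique because $X$ is proper and flat with geometrically integral fibres. ∎

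The left side of (0.3) is a rational section of $\mathcal L_1\mathcal L_2\cdots\mathcal L_n$. We regard it as a function by 5.1.

**Theorem 5.2.** *For every $n\ge1$, the following identity holds on $(X^\circ\setminus\infty)^n$, with $u_i=\iota P_i$:*

$$\frac{\theta_{n,0}(u_1+\cdots+u_n)\prod_{i<j}\theta_{1,1}(u_j-u_i)}{\prod_{k=1}^n\theta_{1,0}(u_k)^{k}\,\theta_{0,1}(-u_k)^{n-k}}=\begin{vmatrix}\varphi_1(P_1)&\cdots&\varphi_n(P_1)\\ \vdots&&\vdots\\ \varphi_1(P_n)&\cdots&\varphi_n(P_n)\end{vmatrix}.$$

*Proof.* Denote the determinant by $\Delta_n$, with $\Delta_0=1$. By induction it suffices to show that

$$\rho=\frac{\theta_{n,0}(s+v)\prod_{i<n}\theta_{1,1}(v-u_i)}{\theta_{n-1,0}(s)\,\theta_{1,0}(v)^n\prod_{i<n}\theta_{0,1}(-u_i)}$$

equals $\Delta_n/\Delta_{n-1}$.

Let $S\subset(X^\circ\setminus\infty)^{n-1}$ be the open set on which $\Delta_{n-1}$, $\theta_{n-1,0}(s)$ and all the $\theta_{0,1}(-u_i)$ are invertible. It meets every fibre, by 4.2(2). So by 2.2 it is enough to work locally on $S$. We examine the three factors that depend on $P$, using 2.1 and 4.4.

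(a) The factor $\theta_{1,0}(v)$ is a section of $\mathcal O(g\infty)$. It vanishes to order $g$ at $\infty$, with invertible leading coefficient. So it is a unit of $S$ times the canonical section $1$.

(b) The factor $\theta_{1,1}(v-u_i)$ is a section of $\mathcal O(P_i+(g-1)\infty)$. It vanishes to order $g-1$ at $\infty$, with invertible leading coefficient. So it comes from a section of $\mathcal O(P_i)$.

On a geometric fibre, a function with a single simple pole at $P_i$ would define an isomorphism with $\mathbf P^1$. This is impossible since $g\ge1$. Hence the direct image of $\mathcal O(P_i)$ is $\mathcal O_S\cdot1$, and this factor too is a unit of $S$ times $1$.

(c) The factor $\theta_{n,0}(s+v)$ is a section of $\mathcal O((g-1+n)\infty-\sum_{i<n}P_i)$. It vanishes to order $\lambda_n=g-1+n-m_n$ at $\infty$. So it is a combination of $\varphi_1,\ldots,\varphi_n$ which vanishes at $P_1,\ldots,P_{n-1}$.

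The divisors in (c) and (b) add up to $n$ times the divisor in (a). This gives a trivialization of $\mathcal L_n$, which differs from that of 5.1 by a unit of $S$. Therefore $\rho$ is a combination of $\varphi_1(P),\ldots,\varphi_n(P)$ vanishing at $P_1,\ldots,P_{n-1}$.

By 4.4 and the normalization in 5.1, its leading term at $\infty$ is

$$z^{\lambda_n+(n-1)(g-1)-ng}=z^{-m_n}.$$

So the coefficient of $\varphi_n$ is $1$. Since $\Delta_{n-1}$ is invertible, $\Delta_n/\Delta_{n-1}$ is the only combination with these properties. ∎

**Remark 5.3.** Let $X$ be smooth over $\mathbf C$. The pull-back of $T$ to $\mathbf C^g$ has a trivialization in which $\theta$ is the sigma function. The automorphy factors cancel in $\mathcal L_n$. So this trivialization induces that of 5.1, once $\sigma$ is normalized.

For $\langle2,2g+1\rangle$ we have $I(n,l)=(2g-2(n+l)-1,\ 2g-2(n+l)-5,\ldots)$. Thus $\theta_{n,0}$, $\theta_{1,1}$ and $\theta_{1,0}$ become Ônishi's $\sigma_{\natural^n}$, $\sigma_\flat$ and $\sigma_\sharp$ up to sign, and $\theta_{0,1}$ is the same derivative as $\theta_{1,0}$. By the parity of $\sigma$, we recover [O1, Theorem 7.2] up to the normalizing signs.

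## 6. The Kiepert Type Formula

Let $t$ be an étale coordinate on an open subset of $X^\circ\setminus\infty$. The *Hasse derivative* $\partial_t^{[k]}f(P)$ is the coefficient of $(t-t(P))^k$ in the expansion of $f$ at $P$. For $u=\iota P$ put

$$\psi_n(P)=\frac{\theta_{n,0}(nu)}{\theta_{1,0}(u)^{n(n+1)/2}\,\theta_{0,1}(-u)^{n(n-1)/2}}.$$

This is a function, by 5.1 restricted to the diagonal.

**Theorem 6.1.** *For every $n\ge1$,*

$$\psi_n=\Big((-1)^{L-1}\frac{dt}{\omega}\Big)^{n(n-1)/2}\det\big(\partial_t^{[i-1]}\varphi_j\big)_{1\le i,j\le n}.$$

*Proof.* By 4.2(2) and 2.2, the section $\theta_{1,1}(\iota P-\iota Q)$ vanishes on the diagonal. Its derivative in $P$ there is a differential on $X^\circ$ with values in $T(0)=R$. The expansion of this differential at $\infty$ is

$$z^{g-1}(-z)^{L-1}\eta(z)\,dz=(-1)^{L-1}\omega.$$

Hence $\theta_{1,1}(u_j-u_i)/(t(P_j)-t(P_i))$ restricts on the diagonal to $(-1)^{L-1}\omega/dt$.

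Divide the identity of 5.2 by $\prod_{i<j}(t(P_j)-t(P_i))$. The rows of the determinant become successive divided differences, and these restrict on the diagonal to the Hasse derivatives. ∎

For $y^2+h(x)y=f(x)$ we have $L=g$ and $\omega=-dx/(2y+h)$. So, wherever $2y+h$ is invertible,

$$\psi_n=\big((-1)^g(2y+h)\big)^{n(n-1)/2}\det\big(\partial_x^{[i-1]}\varphi_j\big).$$

This includes characteristic $2$ and curves with vanishing discriminant.

## 7. Sigma Series with Factorial Denominators

Let $\hat J$ be the formal group of $J$. Its coordinate ring is, locally on $R$, a power series ring in $g$ variables.

**Definition 7.1.** Let $e$ be a generator of $T$ on $\hat J$ with $e(0)=1$. Put $\sigma=\theta/e$ and $\sigma_{n,l}=(-1)^bD_{I(n,l)}\sigma$. We call $\sigma$ a *sigma series* if, for every $n$, formula (0.3) holds with $\sigma$ in place of $\theta$ when $P_1,\ldots,P_n$ are formal points near $\infty$.

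In this section $R$ has no $\mathbf Z$-torsion, and we work over $R\otimes\mathbf Q$. For a Laurent series $f$, write $f=f_-+f_+$, where $f_-$ is the polar part. Let $t\in z^{-1}S[z^{-1}]$ have nilpotent coefficients. It is uniquely of the form

$$t=t_0+f_-,\qquad t_0=\sum_{w\ \rm gap}u_wz^{-w},$$

where $f$ is a combination of $\varphi_2,\varphi_3,\ldots$.

We have $\exp f_-=\exp f\cdot\exp(-f_+)$, which is a unit of $A\otimes S$ times a unit of $S[[z]]$. So $u(\exp t)=u(\exp t_0)$. Thus the $u_w$ are additive coordinates on $\hat J$, with $D_w=\partial/\partial u_w$. Taking $t=\log\gamma_{1,0}$, we see that $\iota P$ has coordinates $u_w=\int_\infty^P\omega_w$.

The following relation is familiar from Sato's theory. We give a proof valid over our base.

**Lemma 7.2.** *We have $\tau(\exp t)=\exp q(t)\cdot\tau(\exp t_0)$, where $q$ is the sum of a linear form and a quadratic form in $t$.*

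*Proof.* Let $F=\varphi^{-1}f\varphi$, an operator on $V$. From

$$\pi\varphi F=\bar f\pi\varphi+\pi f(1-\pi)\varphi$$

we see that $F-\bar f$ is small. The commutator $[\bar t,\bar f_+]=-\pi t(1-\pi)f_+$ is also small.

Let $\gamma=\exp t$ and $\varepsilon^2=0$. We have

$$\gamma(1+\varepsilon f_-)=(1-\varepsilon f_+)\,\gamma\,(1+\varepsilon f),\qquad\pi f_+=\bar f_+\pi.$$

Therefore

$$W\big(\gamma(1+\varepsilon f_-)\big)=\big(1-\varepsilon\bar f_--\varepsilon\bar\gamma^{-1}\bar f_+\bar\gamma\big)\,W(\gamma)\,(1+\varepsilon F).$$

Now $\bar f_+-\bar\gamma^{-1}\bar f_+\bar\gamma$ is $[\bar t,\bar f_+]$ plus commutators of $\bar t$ with small operators. Those commutators have trace $0$. Taking determinants gives

$$\tau\big(\gamma(1+\varepsilon f_-)\big)=\Big(1+\varepsilon\operatorname{tr}(F-\bar f)+\varepsilon\operatorname{tr}[\bar t,\bar f_+]\Big)\tau(\gamma).$$

The first trace is linear in $f$, and the second is bilinear in $(t,f)$. Apply this with $t_0+rf_-$ in place of $t$, and integrate the resulting differential equation from $r=0$ to $r=1$. ∎

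**Theorem 7.3.** *The series $\sigma(u)=\tau\big(\exp\sum_wu_wz^{-w}\big)$ is a sigma series over $R\otimes\mathbf Q$. It has the form*

$$\sigma(u)=\sum_\alpha a_\alpha\frac{u^\alpha}{\alpha!},$$

*where each $a_\alpha$ is a polynomial with integer coefficients in the $\Phi_{a,j}$. In particular $a_\alpha\in R$.*

*Proof.* The coefficients $h_k$ of $\exp\sum u_wz^{-w}$ lie in the ring spanned over $\mathbf Z$ by the $u^\alpha/\alpha!$. So does each $s_\mu$, which has weight $|\mu|$ when $u_w$ has weight $w$. Hence 3.1 gives the stated form. It also shows that $\sigma$ is $\theta$ divided by a generator equal to $1$ at the origin.

Formula (0.3) holds with the series $\tau_{n,l}$ in place of the $\theta_{n,l}$. Indeed, substitute 4.2(2) in its left side. The factors $\eta(z_i)$, the differences $z_i-z_j$ and the signs cancel. What remains is $\det(\varphi_j(z_i))$ times a monomial, in which $z_k$ has exponent

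$$(g-1+n)+(g-1)(k-1)-(n-k)-gk=0.$$

Apply 7.2 to $\gamma_{n,l}\gamma_{I(n,l)}$. Since $\tau$ is divisible by $\varepsilon_{I(n,l)}$ there, we get $\tau_{n,l}=\exp q(\log\gamma_{n,l})\cdot\sigma_{n,l}$. The exponentials cancel in (0.3), because

$$q\Big(\sum_i t_i\Big)+\sum_{i<j}q(t_j-t_i)=\sum_k\big(k\,q(t_k)+(n-k)\,q(-t_k)\big)$$

holds for linear forms and for quadratic forms. ∎

## 8. Sigma Series without Denominators

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $R$ be a complete Noetherian local ring with residue field $k$. A smooth curve over $k$ is *ordinary* if the $p$-divisible group of its Jacobian has no local-local part. This includes genus $0$.

**Theorem 8.1.** *If $X$ has a sigma series over $R$, then the normalization of $X_k$ is ordinary. The converse holds if $X$ is smooth over $R$, and it holds for every $X$ if $R=k$.*

A sigma series reduces to a sigma series on $X_k$. So we may assume throughout that $X$ is smooth or that $R=k$. Let $\tilde X$ be $X$ in the first case and its normalization in the second. Let $\tilde J$ be its Jacobian and $\varpi:J\to\tilde J$ the pull-back map. Put

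$$\Lambda(u,v)=T(u+v)\,T(u)^{-1}T(v)^{-1},$$

so that $\mathcal L_n=\Lambda(s,v)\prod_{i<n}\Lambda(-u_i,v)$.

**Lemma 8.2.** *The bundle $T$ is the pull-back of a line bundle on $\tilde J$ inducing the principal polarization. So the theorem of the cube makes $\Lambda$ a symmetric biextension, pulled back from $\tilde J\times\tilde J$. The resulting trivialization of $\mathcal L_n$ on $(X^\circ)^n$ is that of 5.1.*

*Proof.* If $X$ is smooth, the first assertion is classical. The two trivializations then agree at one point of the proper scheme $X^n$, hence everywhere.

Let $R=k$. Filter $\mathcal O_{\tilde X}/\mathcal O_X$ by skyscraper sheaves at points $x_1,\ldots,x_\delta$, and choose $\tilde x_i\in\tilde X$ above $x_i$. Let $\mathcal F$ be a family of line bundles of degree $g-1$ on $X$, with pull-back $\tilde{\mathcal F}$. Both $\mathcal F$ and $\tilde{\mathcal F}(-\sum\tilde x_i)$ are subsheaves of $\tilde{\mathcal F}$, and both quotients have graded pieces $\mathcal F|_{x_i}$. So their determinants of cohomology are isomorphic. This proves the first assertion.

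The ratio of the two trivializations is a unit on $(X^\circ)^{n-1}\times X^\circ$. By Rosenlicht's lemma, a unit on a product of two varieties is a product of units on the factors. Both trivializations are the tautological one when $P_n=\infty$, and also when $P_1=\cdots=P_{n-1}=\infty$. So the ratio is $1$. ∎

For a generator $e$ as in 7.1, put $c(u,v)=e(u+v)e(u)^{-1}e(v)^{-1}$. This is a symmetric generator of $\Lambda$ on $\hat J\times\hat J$.

**Lemma 8.3.** *If $c$ is multiplicative in each variable, then $\theta/e$ is a sigma series. For $R=k$ the converse holds.*

*Proof.* By 4.2(1), we have $\theta_{n,l}=\sigma_{n,l}\,e$ at all the arguments in (0.3). By 4.2(2) these factors are not zero divisors. So by 5.2 and 8.2, $\theta/e$ is a sigma series if and only if

$$c(u_1+\cdots+u_{n-1},v)\prod_{i<n}c(-u_i,v)=1\tag{8.1}$$

for all $n$ and all points $u_i,v$ of the formal curve $\hat X\subset\hat J$. This proves the first assertion.

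For the converse, consider the function

$$\delta(u,u',v)=\frac{c(u+u',v)}{c(u,v)\,c(u',v)}$$

on $\hat J^3$. It is symmetric in its three arguments. By (8.1), it equals $1$ when $v\in\hat X$ and $u,u'$ are sums of points of $\hat X$.

For large $r$ the sum map $(X^\circ)^r\to J$ is flat. Indeed, it is the finite flat map to the symmetric power followed by the smooth Abel map. So $\hat X^r\to\hat J$ is faithfully flat, and $\delta=1$ on $\hat J\times\hat J\times\hat X$.

By symmetry, $c(v+u,u')=c(v,u')c(u,u')$ for $v\in\hat X$ and arbitrary $u,u'$. By induction the same holds when $v$ is a sum of points of $\hat X$. By flatness it then holds for all $v\in\hat J$. ∎

*Proof of Theorem 8.1.*

*Necessity.* We may take $R=k$. By 8.3, the biextension $\Lambda$ has a bimultiplicative section $c$ on $\hat J\times\hat J$.

Let $N=p^a$. For points $x,y$ killed by $N$, the bundle $\Lambda(x,y)^N$ is trivialized both as $\Lambda(Nx,y)$ and as $\Lambda(x,Ny)$. The ratio of the two trivializations is the Weil pairing $e_N(\varpi x,\varpi y)^{\pm1}$ [SGA7, VIII.2]. If $x,y\in\hat J$, both trivializations send $c(x,y)^N$ to $1$. Hence

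$$e_N(\varpi x,\varpi y)=1\qquad\text{for }x,y\in\hat J[N].\tag{8.2}$$

The map $\varpi$ is smooth. Its kernel is the product of a torus and a unipotent group, and the latter is killed by some power $p^\nu$.

Take a point of the identity component $\tilde J[N]^0$ with values in an Artinian local ring, and lift it to a point $x$ of $\hat J$. After a finite flat extension of the ring, we can alter $x$ by a point of the formal torus so that $Nx$ lies in the unipotent group. Then $p^\nu x\in\hat J[N]$.

It follows from (8.2) that $e_N^{\,p^{2\nu}}$ is trivial on $\tilde J[N]^0\times\tilde J[N]^0$. But $e_N$ is perfect on the local-local part of $\tilde J[N]$. So this part is killed by $p^{2\nu}$. Taking $a>2\nu$, we conclude that it is zero.

*Sufficiency.* We follow the construction of [Br]. By 8.3 it suffices to find $e$ with $c$ bimultiplicative. By 8.2 we may do so on $\tilde J$ and pull back, so we assume that $J=\tilde J$.

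The identity components $G_a$ of $J[p^a]$ are products of copies of $\mu_{p^a}$, and they exhaust $\hat J$. Over a complete local ring with residue field $k$, a commutative extension of $G_a$ by $\mathbf G_m$ is diagonalizable [SGA3, XVII.7.1.1], and so it splits. Its splittings form a torsor under the finite constant group $\operatorname{Hom}(G_a,\mathbf G_m)$. Hence a splitting is determined by its restriction to the closed point.

Apply this to the extension $\Lambda(\cdot,v)$, where $v$ is the universal point of $\hat J$. On each $G_a$ there is a unique splitting which is the canonical one at $v=0$. These splittings fit together to give a generator $\beta(u,v)$ of $\Lambda$ on $\hat J\times\hat J$, multiplicative in $u$. By the same uniqueness, $\beta$ is multiplicative in $v$, and is then symmetric.

Regard $\beta$ as an isomorphism $T(u)T(v)\to T(u+v)$. It is commutative because $\beta$ is symmetric. It is associative because $\beta(u+v,w)\beta(u,v)$ and $\beta(u,v+w)\beta(v,w)$ both equal $\beta(u,v)\beta(u,w)\beta(v,w)$.

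So $\beta$ makes the $\mathbf G_m$-torsor of $T$ over $G_a$ a commutative extension of $G_a$ by $\mathbf G_m$. Its splittings form a finite non-empty set. An element of the inverse limit of these sets is a generator $e$ of $T$ on $\hat J$ with $e(0)=1$ and $c=\beta$. ∎

**Remark 8.4.** Let $X$ be smooth over the Witt vectors of $k$. Theorem 7.3 always gives a sigma series with factorial denominators. By 8.1, a sigma series with integral coefficients in the parameters of $\hat J$ exists exactly when the reduction is ordinary. For singular $X$ over a base $R\ne k$, we have proved only the necessity in 8.1.
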